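\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The Bergman projection on unbounded worms]{A Short Proof of the
Irregularity of the Bergman Projection on Smooth Unbounded Worm Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krantz, Monguzzi, Peloso and Stoppato proved that the Bergman projection of a
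smooth unbounded worm domain $\cZ_\lambda\subset\bbC^2$ is bounded on the
Sobolev space $H^{s,p}(\cZ_\lambda)$, $s\ge0$, $1<p<\infty$, only if $s=0$ and
$p=2$. We give a short proof that needs no formula or asymptotic expansion for
any Bergman kernel. Any other bound would force a certain function of one
complex variable to decay exponentially along a half-line, and this is ruled
out by elementary means. The argument also excludes estimates with any finite
loss of derivatives.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth convex function $\phi:\bbR\to[0,\infty)$ whose zero set is
$(-\infty,0]$. The smooth unbounded worm domains are
\[
\cZ_\lambda=\Big\{z\in\bbC\times\bbC^*:\
\big|z_1-e^{i\log|z_2|^2}\big|^2<1-\phi\big(-2\log(\lambda|z_2|)\big)\Big\},
\qquad\lambda>0,
\]
where $\bbC^*=\bbC\setminus\{0\}$. Since $\phi$ is non-decreasing, they increase
with $\lambda$. They exhaust the non-smooth worm
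\[
\cW=\Big\{z\in\bbC\times\bbC^*:\ \big|z_1-e^{i\log|z_2|^2}\big|<1\Big\},
\]
and $\cZ_\lambda$ coincides with $\cW$ in the region $|z_2|\ge1/\lambda$. We
write $A^2$ for the space of square integrable holomorphic functions, and
$P_\lambda$ and $P$ for the Bergman projections of $\cZ_\lambda$ and $\cW$. The
Sobolev spaces $H^{s,p}$ are recalled in Section~\ref{sec:sobolev}.

Krantz, Peloso and Stoppato \cite{KPS} showed that $P$ preserves neither
$L^p(\cW)$ for $p\ne2$ nor $H^{s,2}(\cW)$ for $s>0$. The purpose of this note
is to give a simple proof of the following later theorem of Krantz, Monguzzi,
Peloso and Stoppato \cite[Theorem 1.2]{KMPS}.

\begin{thm}\label{thm1}
Let $\lambda>0$, $1<p<\infty$ and $s\ge0$. If the restriction of $P_\lambda$ to
$(L^2\cap H^{s,p})(\cZ_\lambda)$ has a bounded extension
$H^{s,p}(\cZ_\lambda)\to H^{s,p}(\cZ_\lambda)$, then $p=2$ and $s=0$.
\end{thm}

We obtain it from a stronger statement, in which any number of derivatives may
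be lost.

\begin{thm}\label{thm2}
Let $\lambda>0$, $1<p<\infty$ and $s\ge0$. Suppose that there are an integer
$m\ge0$ and a constant $N$ such that
\begin{equation}\label{hyp}
\|P_\lambda u\|_{H^{s,p}(\cZ_\lambda)}\le N\|u\|_{H^{m,p}(\cZ_\lambda)}
\qquad\text{for all }u\in C_c^\infty(\cZ_\lambda).
\end{equation}
Then $p=2$ and $s=0$.
\end{thm}

The bounded worm domains were introduced by Diederich and Forn\ae ss \cite{DF}.
Following work of Kiselman \cite{Ki}, Barrett \cite{Ba} proved that their
Bergman projections are unbounded on Sobolev spaces of high order, and Christ
\cite{Ch} proved that they do not preserve smoothness up to the boundary. See
\cite{KP,BS} for $L^p$ results, and \cite{BGN} for unbounded strongly
pseudoconvex domains on which $L^p$ bounds fail for a different reason.

The proof of Theorem~\ref{thm1} in \cite{KMPS}, the only earlier one known to
us, rests on the asymptotic expansion of the Bergman kernel of $\cW$ found in
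\cite{KPS}. It also uses Ligocka's description of Sobolev spaces of harmonic
functions, duality on the bounded worms, and separate arguments for two regions
of the $(1/p,s)$-plane and the segment between them. None of this is needed
here. As in \cite{Ba} and \cite{KMPS}, we rescale by a one-parameter group of
linear maps and pass to a limit domain. We also borrow one explicit element of
$A^2(\cW)$ from \cite{KPS}. The new step is to let the group parameter be
complex. Along one orbit the Bergman kernel of $\cW$ then becomes a bounded
holomorphic function $k$ in the upper half-plane. (This fact is related to the
Paley--Wiener representation of the Fourier components of the kernel in
\cite{KPS}.) If $p\ne2$, then \eqref{hyp} makes $k$ decay exponentially along
half of the real axis. If $p=2$ and $s>0$, it does so along the imaginary axis.
Both are impossible.

Section~\ref{sec:worm} studies $k$, and Section~\ref{sec:sobolev} contains two
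estimates for test functions. The theorems are proved in
Section~\ref{sec:proof}, and Section~\ref{sec:last} collects some remarks and
questions.

\section{The unbounded worm and its Bergman kernel}\label{sec:worm}

For $\tau\in\bbC$ set
\[
\Phi_\tau(z)=\big(e^{i\tau}z_1,\,e^{\tau/2}z_2\big),\qquad
J_\tau=\det\Phi_\tau=e^{(i+1/2)\tau}.
\]
In terms of $\zeta=z_1e^{-i\log|z_2|^2}$, the domain $\cW$ is given by
$|\zeta-1|<1$, $z_2\neq0$. The map $\Phi_\tau$ multiplies $\zeta$ by
$e^{-\Im\tau}$ and $|z_2|$ by $e^{\Re\tau/2}$. Hence
\begin{equation}\label{maps}
\Phi_\tau(\cW)\subseteq\cW\quad(\Im\tau\ge0),\qquad
\Phi_t(\cW)=\cW,\quad \Phi_t(\cZ_{\lambda e^{t/2}})=\cZ_\lambda\quad(t\in\bbR).
\end{equation}
Let $K$ be the Bergman kernel of $\cW$ and let $w=(1,1)$. The point $\Phi_\tau w$
lies in $\cW$ whenever $\tau$ lies in the half-plane
$\Pi=\{\Im\tau>-\log2\}$. Thus
\[
k(\tau)=J_\tau\,K(\Phi_\tau w,w)
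\]
is holomorphic in $\Pi$.

Write $\la f,g\ra=\int f\,\ov g\,dV$, functions being extended by zero outside
their domains. The operators $U_\tau u=J_\tau^{-1}\,u\circ\Phi_{-\tau}$ form a
unitary group on $L^2(\bbC^2)$. Fix a real function $\vp\in C_c^\infty(\cW)$
that is radial about $w$, is supported in a small ball centered at $w$, and has
integral $1$. Put $\vp_\tau=U_\tau\vp$. If $\Im\tau\ge0$, then
$\vp_\tau\in C_c^\infty(\cW)$, and a change of variables and the mean value
property give $\la f,\vp_\tau\ra=J_\tau f(\Phi_\tau w)$ for $f\in A^2(\cW)$.
The case $\tau=0$ says that $P\vp=K(\cdot,w)$. Therefore
\begin{equation}\label{pairing}
k(\tau)=\la P\vp,\vp_\tau\ra\quad\text{and}\quad
|k(\tau)|\le\|\vp\|_{L^2}^2\qquad(\Im\tau\ge0).
\end{equation}

\begin{prop}\label{prop}
Let $\omega\in\{i,1,-1\}$. There are no constants $C,\varepsilon>0$ such that
$|k(r\omega)|\le Ce^{-\varepsilon r}$ for all $r\ge0$.
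\end{prop}

\begin{proof}
Consider first $\omega=i$. For fixed $\tau$ with $\Im\tau\ge0$ we have
\[
J_\tau\ov{J_\sigma}\,K(\Phi_\tau w,\Phi_\sigma w)=k(\tau-\ov\sigma)
\qquad(\sigma\in\Pi).
\]
Indeed, for real $\sigma$ this is the transformation rule for $K$ under the
automorphism $\Phi_\sigma$, and both sides are antiholomorphic in $\sigma$.
Take $\sigma=\tau=ib$ with $b\ge0$. Since $K(z,z)\ge|F(z)|^2/\|F\|_{L^2}^2$ for
every non-zero $F\in A^2(\cW)$, we get
\begin{equation}\label{diag}
k(2ib)=e^{-2b}K(\Phi_{ib}w,\Phi_{ib}w)\ge
e^{-2b}\,|F(\Phi_{ib}w)|^2/\|F\|_{L^2}^2 .
\end{equation}
We use one of the functions of \cite[Proposition 2.3]{KPS}, namely
\[
F(z)=\frac1{z_1z_2\,(L(z)-1)^2},\qquad L(z)=\log\zeta+i\log|z_2|^2,
\]
with the principal branch of $\log\zeta$. The function $L$ is continuous on
$\cW$ and $e^L=z_1$, so $L$ is holomorphic. As $\Re L<\log2<1$, so is $F$. To
see that $F\in L^2(\cW)$, write $L=x+iy$. In the coordinates
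$(x,y,\arg\zeta,\arg z_2)$ we have
$|z_1z_2|^{-2}dV=\frac12\,dx\,dy\,d(\arg\zeta)\,d(\arg z_2)$, and
$|\arg\zeta|<\pi/2$ on $\cW$. Hence
\begin{equation}\label{integral}
\|F\|_{L^2}^2\le\pi^2\int_{-\infty}^{\log2}\int_{\bbR}
\frac{dy\,dx}{\big((1-x)^2+y^2\big)^2}<\infty .
\end{equation}
At $\Phi_{ib}w=(e^{-b},e^{ib/2})$ we have $L=-b$ and $|F|=e^b(1+b)^{-2}$. So
\eqref{diag} reads
\[
k(2ib)\ge\|F\|_{L^2}^{-2}\,(1+b)^{-4}\qquad(b\ge0).
\]
This settles the case $\omega=i$, and shows that $k(i)\ne0$.

Now let $\omega=\pm1$. By \eqref{pairing}, $k$ is bounded and holomorphic in the
upper half-plane and continuous on its closure. Every such function satisfies
Jensen's inequality \cite[Chapter II, \S4]{Ga}:
\[
\log|k(i)|\le\frac1\pi\int_\bbR\frac{\log|k(a)|}{1+a^2}\,da .
\]
Exponential decay along either half of $\bbR$ would make the right-hand side
$-\infty$, whereas $k(i)\neq0$.
\end{proof}

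\section{Sobolev spaces on $\cZ_\lambda$}\label{sec:sobolev}

We use the same spaces as \cite{KMPS}. For an integer $m\ge0$ let
$\|f\|_{H^{m,p}}=\sum_{|\alpha|\le m}\|D^\alpha f\|_{L^p(\cZ_\lambda)}$, where
$D=(\partial_{z_1},\partial_{\ov z_1},\partial_{z_2},\partial_{\ov z_2})$. The
space $H^{m,p}=H^{m,p}(\cZ_\lambda)$ is the closure in this norm of the functions
in $C^\infty(\ov{\cZ_\lambda})$ for which it is finite. For $0<\theta<1$,
$H^{m+\theta,p}$ is the complex interpolation space
$[H^{m,p},H^{m+1,p}]_\theta$. We need two basic properties of this method
\cite[Chapter 4]{BL}. First, there are continuous inclusions
\begin{equation}\label{incl}
H^{m+1,p}\subseteq H^{m+\theta,p}\subseteq H^{m,p}\subseteq L^p .
\end{equation}
Second, a linear functional with norm at most $M_0$ on $H^{m,p}$ and at most
$M_1$ on $H^{m+1,p}$ has norm at most $M_0^{1-\theta}M_1^\theta$ on
$H^{m+\theta,p}$.

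Fix $\lambda>0$, and choose $t_0\ge0$ so large that $|z_2|\ge1/\lambda$ on
$\supp\vp_{t_0}$. Since $|z_1|<2$ on $\cW$, for $t\ge t_0$ and $b\ge0$ we have
\begin{equation}\label{support}
\supp\vp_{t+ib}\subseteq
S_b:=\big\{z\in\cW:\ |z_1|<2e^{-b},\ |z_2|\ge1/\lambda\big\}\subseteq\cZ_\lambda .
\end{equation}
From now on $C$ denotes constants that do not depend on $t$, $b$ or $f$.

\begin{lem}\label{lem:est}
Let $t\ge t_0$ and $b\ge0$.
\begin{itemize}
\item[(i)] For $1<q<\infty$ and every integer $m\ge0$,
$\|\vp_t\|_{H^{m,q}}\le e^{t(1/q-1/2)}\|\vp\|_{m,q}$, where $\|\vp\|_{m,q}$
is the corresponding norm of $\vp$ on $\bbC^2$.
\item[(ii)] For $0\le\theta\le1$ and $f\in H^{\theta,2}$,
$|\la f,\vp_{t+ib}\ra|\le Ce^{-\theta b/2}\|f\|_{H^{\theta,2}}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The map $\Phi_{-t}$ rotates $z_1$ and contracts $z_2$, so
$|D^\alpha\vp_t|\le|U_tD^\alpha\vp|$. Moreover
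$\|U_tu\|_{L^q}=|J_t|^{2/q-1}\|u\|_{L^q}$ and $|J_t|=e^{t/2}$.

(ii) For $\theta=0$ this is the Cauchy--Schwarz inequality, because
$\|\vp_{t+ib}\|_{L^2}=\|\vp\|_{L^2}$. By interpolation it remains to treat
$\theta=1$, and we may assume that $f$ is smooth. For fixed $z_2$ with
$|z_2|\ge1/\lambda$, the slice of $\cZ_\lambda$ is a disc $\Delta$ of radius
$1$. The Cauchy--Schwarz inequality and the Sobolev embedding
$H^{1,2}(\Delta)\subseteq L^4(\Delta)$ in the plane give
\[
\int_{\Delta\cap\{|z_1|<2e^{-b}\}}|f(z_1,z_2)|^2\,dV(z_1)
\le Ce^{-b}\|f(\cdot,z_2)\|_{L^4(\Delta)}^2
\le Ce^{-b}\|f(\cdot,z_2)\|_{H^{1,2}(\Delta)}^2 ,
\]
with $C$ independent of the center of $\Delta$. Integrating in $z_2$ we obtain
$\|f\|_{L^2(S_b)}\le Ce^{-b/2}\|f\|_{H^{1,2}}$. By \eqref{support},
$|\la f,\vp_{t+ib}\ra|\le\|f\|_{L^2(S_b)}\|\vp\|_{L^2}$, and (ii) follows.
\end{proof}

\section{Irregularity of the Bergman projection}\label{sec:proof}

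The next lemma recovers $k$ from the single operator $P_\lambda$. It combines
Barrett's rescaling \cite{Ba} with a form of Ramadanov's convergence theorem
\cite{Ra}. The use of decreasing subspaces to prove such convergence is
classical; compare \cite{Sk}.

\begin{lem}\label{lem:limit}
If $\Im\tau\ge0$, then
$\displaystyle k(\tau)=\lim_{t\to+\infty}\la P_\lambda\vp_t,\vp_{t+\tau}\ra$.
\end{lem}

\begin{proof}
Let $\mu=\lambda e^{t/2}$, with $t$ so large that $\vp$ and $\vp_\tau$ are
supported in $\cZ_\mu$. By \eqref{maps}, $U_t$ maps $L^2(\cZ_\mu)$ unitarily
onto $L^2(\cZ_\lambda)$, and $A^2(\cZ_\mu)$ onto $A^2(\cZ_\lambda)$. Hence
$P_\lambda U_t=U_tP_\mu$, and
\[
\la P_\lambda\vp_t,\vp_{t+\tau}\ra=\la P_\mu\vp,\vp_\tau\ra .
\]
Now $P_\mu\vp$ is the orthogonal projection of $\vp$ onto the closed subspace
$A^2(\cZ_\mu)\oplus L^2(\cW\setminus\cZ_\mu)$ of $L^2(\cW)$, which consists of
the functions that are holomorphic on $\cZ_\mu$. As $\mu\to\infty$ these
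subspaces decrease, and their intersection is $A^2(\cW)$. So $P_\mu\vp\to P\vp$
in $L^2(\cW)$, and \eqref{pairing} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{hyp} and Lemma~\ref{lem:est}(i),
\begin{equation}\label{start}
\|P_\lambda\vp_t\|_{H^{s,p}}\le Ce^{t(1/p-1/2)}\qquad(t\ge t_0).
\end{equation}

\emph{Step 1: $p=2$.} Let $a\in\bbR$, and let $t$ be such that $t\ge t_0$ and
$t+a\ge t_0$. We apply H\"older's inequality with $1/p+1/p'=1$, and then
\eqref{incl}, \eqref{start} and Lemma~\ref{lem:est}(i) with $m=0$, $q=p'$:
\[
|\la P_\lambda\vp_t,\vp_{t+a}\ra|
\le\|P_\lambda\vp_t\|_{L^p}\|\vp_{t+a}\|_{L^{p'}}
\le Ce^{t(1/p-1/2)}e^{(t+a)(1/2-1/p)}=Ce^{a(1/2-1/p)},
\]
with $C$ independent of $a$ and $t$. By Lemma~\ref{lem:limit},
$|k(a)|\le Ce^{a(1/2-1/p)}$ for all $a\in\bbR$. If $p\ne2$, this is exponential
decay along one half of the real axis, contrary to Proposition~\ref{prop}.

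\emph{Step 2: $s=0$.} We now know that $p=2$. Let $\theta=\min(s,1)$. By
Lemma~\ref{lem:est}(ii), \eqref{incl} and \eqref{start},
\[
|\la P_\lambda\vp_t,\vp_{t+ib}\ra|
\le Ce^{-\theta b/2}\|P_\lambda\vp_t\|_{H^{\theta,2}}\le Ce^{-\theta b/2}
\qquad(t\ge t_0,\ b\ge0).
\]
By Lemma~\ref{lem:limit}, $|k(ib)|\le Ce^{-\theta b/2}$ for all $b\ge0$.
Proposition~\ref{prop} forces $\theta=0$, that is, $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We have $C_c^\infty(\cZ_\lambda)\subseteq(L^2\cap H^{s,p})(\cZ_\lambda)$. So, by
\eqref{incl}, the hypothesis implies \eqref{hyp} for any integer $m\ge s$.
\end{proof}

\section{Final remarks and open questions}\label{sec:last}

The proof applies equally to $\cW$ in place of $\cZ_\lambda$. One takes $t_0=0$
and reads $1/\lambda$ as $0$, and Lemma~\ref{lem:limit} becomes an identity for
each $t$. This recovers the irregularity theorem of \cite{KPS}. Also, Step~1
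and Lemma~\ref{lem:est}(i) remain valid for the exponents $1$ and $\infty$, so
\eqref{hyp} with $s=0$ fails for those values of $p$ too.

We did not use the companion result \cite[Theorem 1.1]{KMPS}. It says that
$\cZ_\lambda$ is smooth and pseudoconvex, that it is strongly pseudoconvex off
the set $\{z_1=0,\ |z_2|\ge1/\lambda\}$, and that it has infinite dimensional
Bergman spaces $A^p$ for $0<p<\infty$. For completeness we give the
verification, which follows \cite{Ki,KMPS}. Let $\rho=|\zeta-1|^2-1+\phi$, where
$\phi$ and its derivatives are evaluated at $-2\log(\lambda|z_2|)$. The closure
of $\cZ_\lambda$ misses $\{z_2=0\}$. At a boundary point either $\zeta\ne1$, or
$\phi=1$ and so $\phi'>0$; in both cases $d\rho\ne0$. The local defining function
\[
\varrho=e^{2\arg z_2}\rho=|z_1z_2^{-i}|^2-2\Re(z_1z_2^{-2i})+e^{2\arg z_2}\phi
\]
has complex Hessian
$e^{2\arg z_2}\big(|v_1-iz_1v_2/z_2|^2+(\phi+\phi'')|v_2/z_2|^2\big)\ge0$. This
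vanishes at $v\ne0$ exactly when $|z_2|\ge1/\lambda$ and $v$ is a multiple of
$(iz_1,z_2)$. In that case $\partial\varrho(iz_1,z_2)=iz_1z_2^{-2i}$, so $v$ is
complex tangential exactly when $z_1=0$. Finally,
$|e^{(i-2)L}|\le e^{\pi/2}|z_1z_2|^{-2}$ on $\cW$. So the computation leading to
\eqref{integral} shows that the linearly independent functions
$e^{(i-2)L/p}(L-1)^{-n}$, with $n>2/p$ an integer, belong to $A^p(\cZ_\lambda)$.

Our argument tests $P_\lambda$ on functions whose supports escape to infinity.
It therefore does not decide whether the Bergman kernel of $\cZ_\lambda$, with
one variable fixed, belongs to $L^p(\cZ_\lambda)$ for some $p\ne2$. It would also
be interesting to know whether the maps $\Phi_\tau$ can be used in the same way
for the $\ov\partial$-Neumann operator and the Szeg\H o projection of
$\cZ_\lambda$, two problems raised in \cite{KMPS}.

\end{document}
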